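\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm,enumerate,color,hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\definecolor{defblue}{rgb}{0.1,0.1,0.7}
\newcommand{\defi}[1]{\textcolor{defblue}{\emph{#1}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}

\title{Finding minimum cycle factors in generalizations of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a partition of the vertices into the fewest directed cycles can be found in polynomial time in every quasi-transitive digraph and in every semicomplete multipartite digraph.
More specifically, we prove that (1) in a quasi-transitive digraph, the least number of cycles needed next to $p$ paths is a convex function of $p$, and (2) in a semicomplete multipartite digraph, the cycles of an optimal partition can be ordered so that \emph{every} partition into cycles leaves each initial segment by at most two arcs.
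The first algorithm proves a conjecture of Bang-Jensen and Nielsen from 2008, even when the number of cycles is part of the input.
The second extends the Hamilton cycle algorithm of Bang-Jensen, Gutin, and Yeo from one cycle to any number of cycles.
\end{abstract}

\maketitle

\section{Introduction}
Partitioning a digraph into paths or cycles is a central theme in the theory of directed graphs; see the monograph of Bang-Jensen and Gutin~\cite{BG}.
A \defi{cycle factor} is a set of vertex-disjoint directed cycles that cover all vertices, and it is \defi{minimum} if it has as few cycles as possible.
Some cycle factor can be found by bipartite matching, provided that one exists.
Finding a minimum one is NP-hard, as a cycle factor with a single cycle is a Hamilton cycle.

For tournaments the problem is easy.
By Camion's theorem~\cite{Camion}, a minimum cycle factor has one cycle in each strong component.
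Polynomial-time algorithms for Hamilton cycles are also known for several larger classes of digraphs.
In these classes, however, a strong digraph may need many cycles, and an algorithm for Hamilton cycles does not tell us how to distribute the vertices among them.

In this paper, we solve the minimum cycle factor problem for two of the most studied generalizations of tournaments.

\subsection{The conjecture of Bang-Jensen and Nielsen}
A digraph is \defi{quasi-transitive} if $x$ and $z$ are adjacent whenever $xy$ and $yz$ are arcs and $x\ne z$.
This class contains all tournaments and all transitive digraphs.
Gutin~\cite{Gutin94} gave polynomial-time algorithms for Hamilton cycles and for partitions into the fewest paths in this class.
Bang-Jensen and Nielsen~\cite{BN} asked whether minimum cycle factors can be found efficiently as well, and they proposed the following weaker statement.

\begin{con}[\cite{BN}]
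\label{con:BN}
For every fixed $k$, one can decide in polynomial time whether a quasi-transitive digraph has a cycle factor with at most $k$ cycles.
\end{con}

They verified it for $k\le 3$.
To our knowledge, no further case has been published.

\subsection{Cuts in multipartite digraphs}
A digraph is \defi{semicomplete multipartite} if its vertex set is divided into \defi{parts} so that two vertices are adjacent if and only if they lie in different parts.
If all parts are singletons, then it is \defi{semicomplete}.
No degree of strong connectivity forces a semicomplete multipartite digraph with a cycle factor to have a Hamilton cycle~\cite{BGH}.
Nevertheless, Bang-Jensen, Gutin, and Yeo~\cite{BGY} showed that the Hamilton cycle problem is solvable in polynomial time in this class.

The obstacle to joining cycles was identified by Yeo~\cite{Yeo}.
To describe it, we write $x^+$ and $x^-$ for the successor and the predecessor of a vertex $x$ in a given cycle factor.

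\begin{defn}[Cut of a cycle factor]
\label{def:cut}
Let $F$ be a cycle factor of a semicomplete multipartite digraph $D$, and let $A$ be a part of $D$.
A nonempty set $X\subsetneq V(D)$ is an \defi{$A$-cut} of $F$ if
\begin{itemize}
\item no arc of $F$ enters or leaves $X$, and
\item every arc $yz$ of $D$ that enters $X$ satisfies $y^+\in A$ and $z^-\in A$.
\end{itemize}
A \defi{cut} of $F$ is a set that is an $A$-cut of $F$ for some part $A$.
\end{defn}

Thus, an arc $yz$ may enter $X$, but the arc $z^-y^+$ that would join the two cycles is then missing.
For example, take the parts $A=\{a,a'\}$, $\{y\}$, and $\{z\}$, the $2$-cycles $aza$ and $ya'y$, and the arcs $ay$, $za'$, and $yz$.
This digraph is strong and has no Hamilton cycle, and $\{a,z\}$ is an $A$-cut of the factor formed by the two $2$-cycles.

\subsection{Our results}
We prove the following theorem.

\begin{thm}
\label{thm:main}
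There is a polynomial-time algorithm that, given a digraph $D$ that is quasi-transitive or semicomplete multipartite, finds a minimum cycle factor of $D$ or reports that $D$ has no cycle factor.
\end{thm}

The degree of the polynomial does not depend on the number of cycles.
In particular, we obtain the conjecture.

\begin{cor}
Conjecture~\ref{con:BN} holds for every $k$.
\end{cor}

Each half of Theorem~\ref{thm:main} rests on a structural statement.
In the multipartite case, we show that a cut of a minimum cycle factor is nearly respected by all other cycle factors.

\begin{thm}
\label{thm:two}
Let $X$ be a cut of a minimum cycle factor of a semicomplete multipartite digraph~$D$.
Then every cycle factor of $D$ has at most two arcs leaving $X$.
\end{thm}

This allows us to list polynomially many candidates for the cuts of an unknown optimal solution, starting from a cycle factor that need not be optimal.

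For the quasi-transitive case, let $D$ have $n$ vertices and let $0\le p\le n$.
A \defi{$p$-path-cycle factor} of $D$ is a partition of its vertices into exactly $p$ paths and any number of cycles.
Let $c_D(p)$ be the least number of cycles in such a factor, with $c_D(p)=\infty$ if there is none.
We call $c_D$ the \defi{profile} of $D$.
A minimum cycle factor has $c_D(0)$ cycles.

\begin{thm}
\label{thm:convex}
The profile of a quasi-transitive digraph $D$ on $n$ vertices is convex; i.e., $2c_D(p)\le c_D(p-1)+c_D(p+1)$ for all $0<p<n$.
\end{thm}

The two algorithms are assembled in Section~\ref{sec:algo}.

\subsection{Related work}
Our treatment of multipartite digraphs builds on Yeo's description of minimum cycle factors~\cite{Yeo}, which in turn extends work of Bang-Jensen, Gutin, and Huang~\cite{BGH}.
We use the algorithm of~\cite{BGY} as a subroutine.
Partitions into paths behave better in this class, since a path can absorb any disjoint cycle, as shown by Gutin~\cite{Gutin93}.
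Bang-Jensen, Wang, and Yeo~\cite{BWY} recently studied generalized paths and cycles in the same class.

For quasi-transitive digraphs, the use of network flows along the decomposition of Bang-Jensen and Huang~\cite{BH} goes back to Gutin~\cite{Gutin94}.
Minimum cost flows were used in this way for vertex-weighted paths and cycles in~\cite{BG97}, and path-cycle factors of the pieces of the decomposition already appear in~\cite{BN}.
What we add is the convexity of the number of cycles, which allows it to serve as a flow cost.

\section{Preliminaries}
\label{sec:prelim}
Digraphs are finite and have no loops or parallel arcs, but they may have cycles of length two.
All paths and cycles are directed, and a single vertex counts as a path.
We write $x\to y$ if $xy$ is an arc, and $D[X]$ for the subdigraph induced by $X$.
For vertices $x,y$ on a cycle $C$, the path along $C$ from $x$ to $y$ is $C[x,y]$.

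Disjoint cycles \defi{can be merged} if some cycle has the union of their vertex sets as its vertex set.
For instance, disjoint cycles $C_1,\dots,C_k$ can be merged if there are vertices $x_i$ on $C_i$ with
\begin{equation}
\label{eq:merge}
x_1\to x_2^+,\quad x_2\to x_3^+,\quad\dots,\quad x_k\to x_1^+ .
\end{equation}

For disjoint cycles $C,C'$ in a semicomplete multipartite digraph, we write $C\prec C'$ if there is a part $A$, called a \defi{witness}, such that $y^+,z^-\in A$ for every arc $yz$ from $C'$ to $C$.
Equivalently, $V(C)$ is an $A$-cut in the subdigraph induced by the two cycles.
The witness can always be chosen to meet $C$, because if there is no arc from $C'$ to $C$, then every part is a witness.

We rely on three published results.
The first is the case of two cycles of Yeo's theorem.

\begin{thm}[\cite{Yeo}]
\label{thm:yeo}
If two disjoint cycles $C,C'$ in a semicomplete multipartite digraph cannot be merged, then $C\prec C'$ or $C'\prec C$.
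\end{thm}

\begin{thm}[\cite{BGY}]
\label{thm:BGY}
In polynomial time, one can find a Hamilton cycle in a semicomplete multipartite digraph or decide that there is none.
\end{thm}

Let $R$ be a digraph on the vertices $1,\dots,s$, and let $H_1,\dots,H_s$ be disjoint nonempty digraphs.
The \defi{composition} $R[H_1,\dots,H_s]$ is their union together with all arcs from $H_i$ to $H_j$ for every arc $ij$ of $R$.

\begin{thm}[\cite{BH}; see also \cite{BG}]
\label{thm:BH}
Every quasi-transitive digraph with at least two vertices is a composition $R[H_1,\dots,H_s]$, where $s\ge2$, every $H_i$ is quasi-transitive, and $R$ is either acyclic, or strong and semicomplete.
Such a decomposition can be found in polynomial time.
\end{thm}

We record two properties of cuts that will be used throughout.

\begin{lem}
\label{lem:basic}
Let $X$ be an $A$-cut of a cycle factor $F$ of a semicomplete multipartite digraph $D$.
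\begin{enumerate}
\item[(1)] No arc entering $X$ has an end in $A$. Hence, if $x\in X$, $y\notin X$, and exactly one of $x,y$ lies in $A$, then $x\to y$.
\item[(2)] If $X'$ is an $A$-cut of any cycle factor of $D$, then one of the sets $A\cap X$ and $A\cap X'$ contains the other.
\end{enumerate}
\end{lem}

\begin{proof}
If $yz$ enters $X$, then $y$ and $z$ have neighbors $y^+,z^-\in A$, so they are not in $A$.
This gives~(1).

For (2), suppose that there are $a,a'\in A$ with $a\in X\setminus X'$ and $a'\in X'\setminus X$.
The predecessor $v$ of $a'$ in $F$ lies neither in $A$ nor in $X$.
By (1), the arc $va'$ does not enter $X'$, so $v\in X'$.
Applying (1) to $X'$ again gives $v\to a$.
This arc enters $X$ and has an end in $A$, a contradiction.
\end{proof}

\section{Lemmas for merging cycles}
The first lemma is essentially Yeo's ordering theorem~\cite{Yeo}.
We need it for cycle factors that are not necessarily minimum, so we derive it from Theorem~\ref{thm:yeo}.
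A cycle factor is \defi{reduced} if no two, three, or four of its cycles can be merged.

\begin{lem}[Ordering lemma]
\label{lem:order}
The cycles of a reduced cycle factor $F$ of a semicomplete multipartite digraph have an ordering $C_1,\dots,C_m$ such that
\begin{enumerate}
\item[(1)] $C_i\prec C_j$ for all $i<j$, and
\item[(2)] $V(C_1)\cup\dots\cup V(C_i)$ is a cut of $F$ for every $1\le i<m$.
\end{enumerate}
Such an ordering can be found in polynomial time.
\end{lem}

\begin{proof}
For each pair of cycles of $F$, choose one direction in which $\prec$ holds, using Theorem~\ref{thm:yeo}.
This defines a tournament on the cycles, which can be computed directly from the definition of~$\prec$.
For (1), it suffices to show that this tournament has no directed triangle.

Suppose that $C_1\prec C_2\prec C_3\prec C_1$, and take indices modulo $3$.
Let $A_i$ be a witness for $C_i\prec C_{i+1}$ that meets $C_i$.
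Define $s_i,t_i\colon V(C_i)\to\{0,1\}$ by
\[
s_i(x)=1 \iff x\in A_i, \qquad\qquad t_i(x)=1\iff x^+\notin A_{i-1}.
\]
By Lemma~\ref{lem:basic}(1), vertices $x_{i-1}$ on $C_{i-1}$ and $x_i$ on $C_i$ satisfy $x_{i-1}\to x_i^+$ whenever $s_{i-1}(x_{i-1})=t_i(x_i)$.
Each $s_i$ takes both values.
For $\varepsilon\in\{0,1\}$, choose a vertex $x$ with $s_i(x)=\varepsilon$, and put $f_i(\varepsilon):=t_i(x)$.
A fixed point of $f_1\circ f_2\circ f_3$ would give vertices as in~\eqref{eq:merge}.
Hence, for all choices, this composition exchanges $0$ and $1$, and in particular every $f_i$ is a bijection.
It follows that for each $i$ either $t_i=s_i$ or $t_i=1-s_i$, and that the latter occurs an odd number of times.

Choose a vertex $a_i\in A_i$ on $C_i$, and let $b_i:=a_i^+$.
If $t_i=s_i$, then $t_i(a_i^-)=0$, so $a_i\in A_{i-1}$ and $A_i=A_{i-1}$.
If $t_i=1-s_i$, then $b_i\in A_{i-1}$ and $A_i\ne A_{i-1}$.
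The inequality $A_i\neq A_{i-1}$ cannot hold for exactly one $i$.
Thus, the three witnesses are distinct, and $b_i\in A_{i-1}$ for all $i$.
In particular, $b_i$ and $a_{i+1}$ are adjacent.

If $a_{i+1}\to b_i$ for all $i$, then \eqref{eq:merge} holds for the three cycles in the reverse order.
Otherwise, we may assume that $b_1\to a_2$.
We have $a_2^-\notin A_2$ and $b_3\in A_2$, and also $a_3\in A_3$ and $b_1^+\notin A_3$.
So Lemma~\ref{lem:basic}(1) shows that \eqref{eq:merge} holds for $x_1=b_1$, $x_2=a_2^-$, and $x_3=a_3$.
In both cases $F$ is not reduced, which proves (1).

For (2), fix an ordering as in (1), and let $X$ be the vertex set of an initial segment.
For every arc $yz$ entering $X$, the vertices $y^+$ and $z^-$ lie in a common part, which we call the \defi{type} of $yz$.
Suppose that $X$ is entered by an arc $yz$ of type $A$ and by an arc $vw$ of type $B\ne A$.
By (1), these arcs do not join the same pair of cycles.
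There are three cases.

\smallskip
\noindent\textbf{Case 1:} \textit{$z$ and $w$ lie on the same cycle $C$.}
Note that $z\ne w$, and let $K\ne K'$ be the cycles through $y$ and $v$, respectively.
Then $A$ is a witness for $C\prec K$, and $B$ is a witness for $C\prec K'$.
Lemma~\ref{lem:basic}(1) gives $w^-\to y^+$ and $z^-\to v^+$.
So the vertices of $C$, $K$, and $K'$ are partitioned by the two cycles
\[
Q:=C[z,w^-]\,K[y^+,y]\,z \qquad\text{and}\qquad Q':=C[w,z^-]\,K'[v^+,v]\,w .
\]
They cannot be merged, as $F$ is reduced.
By Theorem~\ref{thm:yeo} and symmetry, we may assume that $Q\prec Q'$.
The vertex $z^-$ of $Q'$ has an arc to $z$, and by Lemma~\ref{lem:basic}(1) it also has an arc to $y$.
Hence, the predecessors of $z$ and $y$ on $Q$ lie in the same part.
These are the adjacent vertices $y$ and $y^-$, a contradiction.

\smallskip
\noindent\textbf{Case 2:} \textit{$y$ and $v$ lie on the same cycle.}
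This becomes Case~1 after reversing all arcs and the ordering.

\smallskip
\noindent\textbf{Case 3:} \textit{$y,z,v,w$ lie on four different cycles.}
The vertices $z^-\in A$ and $v^+\in B$ are adjacent.
An arc $v^+z^-$ would have type $A$ by Case~1, which is impossible as its head is in~$A$.
So $z^-\to v^+$, and similarly $w^-\to y^+$.
Now \eqref{eq:merge} holds for the vertices $y,z^-,v,w^-$, a contradiction.

\smallskip
Therefore, all arcs entering $X$ have the same type, and $X$ is a cut of $F$.
\end{proof}

The second lemma collects two results of Gutin; see~\cite{Gutin93,BG}.
They follow quickly from the above, so we include their proofs.

\begin{lem}
\label{lem:gutin}
Let $E$ be a semicomplete multipartite digraph.
\begin{enumerate}
\item[(1)] If $E$ has a $p$-path-cycle factor with $p\ge1$, then $E$ can be partitioned into $p$ paths.
\item[(2)] Let $E=R[I_1,\dots,I_s]$, where $s\ge 2$, $R$ is strong and semicomplete, and the $I_i$ have no arcs. Then for any set of disjoint cycles of $E$, some single cycle contains all their vertices.
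\end{enumerate}
The paths in (1) and the cycle in (2) can be found in polynomial time.
\end{lem}

\begin{proof}
For (1), add a new vertex with arcs to and from all other vertices, and use it to close one of the paths to a cycle $C$.
If another cycle $C'$ of the factor satisfied $C\prec C'$ or $C'\prec C$, then all vertices of $C'$ would lie in the witness, which is impossible.
By Theorem~\ref{thm:yeo}, we can merge all cycles into $C$ one by one.
Then we delete the new vertex.

For (2), note that $E$ is strong, so it has a cycle.
It suffices to replace any $m\ge2$ disjoint cycles by fewer disjoint cycles that contain all their vertices.
We may assume that they form a reduced cycle factor of the subdigraph they induce, and we order them by Lemma~\ref{lem:order}.
No part meets two of the cycles, since exchanging the successors of two vertices of that part would merge them.
Hence, for $i<j$ there is no arc from $C_j$ to $C_i$, and all arcs from $C_i$ to $C_j$ are present.
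Among all paths from a vertex $y$ of some $C_j$ to a vertex $z$ of some $C_i$ with $i<j$, take a shortest one.
None of its inner vertices is on the given cycles.
Together with the arc $z^-y^+$, it joins $C_i$ and $C_j$ into one cycle.

All merges in this proof can be computed by Theorem~\ref{thm:BGY}.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}
\label{sec:two}
The theorem is a consequence of the following lemma, whose proof is postponed to Section~\ref{sec:ends}.

\begin{lem}[Two ends lemma]
\label{lem:ends}
Let $X$ be an $A$-cut of a minimum cycle factor $F$ of a semicomplete multipartite digraph $D$, and let $Z$ be the set of heads of the arcs of $D$ that enter $X$.
If all paths in a path-cycle factor of $D[X]$ start in $Z$, then at most one of them ends outside $A$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $X$ be an $A$-cut of a minimum cycle factor, and let $F_0$ be any cycle factor.
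Then $F_0[X]$ is a path-cycle factor of $D[X]$.
Its paths start in $Z$ and end at the tails of the arcs of $F_0$ that leave $X$.
By Lemma~\ref{lem:ends}, at most one of these arcs has its tail outside $A$.
After reversing all arcs of $D$, the complement of $X$ is an $A$-cut of a minimum cycle factor.
So by the same argument, at most one of these arcs has its head outside $A$.
As no arc has both ends in $A$, the theorem follows.
\end{proof}

Theorem~\ref{thm:two} does not say on which side of $X$ the cycles of $F_0$ without such arcs lie.
A second application of Lemma~\ref{lem:ends} settles this.

\begin{lem}
\label{lem:family}
Given a semicomplete multipartite digraph $D$ on $n$ vertices that has a cycle factor, one can compute in polynomial time a family $\cX$ of $\cO(n^5)$ vertex sets that contains every cut of every minimum cycle factor of $D$.
\end{lem}

\begin{proof}
Find a cycle factor by bipartite matching.
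As long as two, three, or four of its cycles can be merged, merge them using Theorem~\ref{thm:BGY}.
This gives a reduced cycle factor $F_0$, whose cycles we order as $K_1,\dots,K_m$ by Lemma~\ref{lem:order}.

Let $X$ be an $A$-cut of a minimum cycle factor, and let $Z$ be as in Lemma~\ref{lem:ends}.
We claim that there are no $i<j$ such that $K_i$ lies outside $X$ and $K_j$ lies inside $X$.
Suppose otherwise, and choose a witness for $K_i\prec K_j$ that meets $K_i$.
The cycle $K_i$ has vertices both inside and outside this witness, so every vertex of $K_j$ has an in-neighbor on $K_i$ by Lemma~\ref{lem:basic}(1).
Thus, $V(K_j)\subseteq Z$, and $Z$ is disjoint from $A$.
Deleting all arcs of $K_j$ from $F_0[X]$ creates at least two one-vertex paths that start in $Z$ and end outside $A$.
This contradicts Lemma~\ref{lem:ends} and proves the claim.

By Theorem~\ref{thm:two}, at most two arcs of $F_0$ leave $X$, and equally many enter $X$.
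The leaving and entering arcs determine the intersection of $X$ with each cycle that contains one of them.
By the claim, there is an index $0\le h\le m$ such that each remaining cycle $K_i$ lies inside $X$ if $i\le h$, and outside $X$ if $i>h$.
We obtain $\cX$ by trying all $\cO(n^5)$ choices of these arcs and of $h$.
\end{proof}

\section{Proof of the two ends lemma}
\label{sec:ends}
Throughout this section, $D$, $F$, $X$, $A$, and $Z$ are as in Lemma~\ref{lem:ends}, and the symbols $x^+$ and $x^-$ always refer to $F$.
Recall that $z\notin A$ and $z^-\in A$ for every $z\in Z$.

The plan is as follows.
A path from $Z$ to $X\setminus A$ can be inserted into a cycle of $F$ outside $X$.
Since $F$ is minimum, every way of rerouting $F[X]$ to obtain such a path must split one of its cycles.
We show that this splitting is always caused by another $A$-cut, and that two disjoint reroutings cannot both be blocked in this way.

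We first replace everything outside $X$ by two vertices.
Let $D^*$ be obtained from $D[X]$ by adding new vertices $a$ and $t$, and the arcs
\[
xa\ \ (x\in X\setminus A),\qquad at,\qquad xt\ \ (x\in X),\qquad tz\ \ (z\in Z).
\]
This digraph is semicomplete multipartite.
The vertex $t$ forms a new part, and $a$ joins the vertices of $A\cap X$ in a part that we again denote by $A$.
The only out-neighbor of $a$ is $t$, so every cycle factor of $D^*$ contains a path $w\,a\,t$ and an arc $tz$, where $w\in X\setminus A$ and $z\in Z$.
A cycle factor $G$ of $D^*$ \defi{breaks} an arc of $F[X]$ if the ends of this arc lie on different cycles of $G$.

\begin{claim}
\label{cl:break}
Every cycle factor of $D^*$ breaks an arc of $F[X]$.
\end{claim}

\begin{proof}
Suppose that $G$ breaks no arc.
Then the vertices of each cycle of $F[X]$ lie on a single cycle of $G$.
Every cycle of $G$ meets $X$, so $G$ has at most as many cycles as $F[X]$.
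Let $wa$ and $tz$ be arcs of $G$.
Choose $y\in V(D)\setminus X$ with $y\to z$, and let $K$ be the cycle of $F$ through $y$.
We have $y^+\in A$ and $w\notin A$, so $w\to y^+$ in $D$ by Lemma~\ref{lem:basic}(1).
Replace the vertices $a,t$ in $G$ by the path $K[y^+,y]$, and add the other cycles of $F$ outside $X$.
The result is a cycle factor of $D$ with fewer cycles than $F$, a contradiction.
\end{proof}

The reroutings are described by alternating paths in the sense of bipartite matching.

\begin{defn}
A sequence $U=(u_0,\dots,u_r)$ of distinct vertices of $X$ is \defi{alternating} if $u_0\in Z$, $u_r^-\notin A$, and for every $j<r$ we have $u_j^-\in A$ and $u_j^-\to u_{j+1}$.
A set $S\subseteq X$ \defi{blocks} $U$ if
\begin{enumerate}
\item[(b1)] $S$ is an $A$-cut of some cycle factor of $D^*$,
\item[(b2)] exactly one arc of $F[X]$ enters $S$, namely $u_r^-u_r$, and
\item[(b3)] exactly one arc of $F[X]$ leaves $S$, and it is $u_j^-u_j$ for some $j<r$.
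\end{enumerate}
\end{defn}

Note that $r\ge1$, because $u_0^-\in A$.

\begin{claim}
\label{cl:block}
Every alternating sequence $U=(u_0,\dots,u_r)$ is blocked by a set $S$ with $u_0\notin S$.
\end{claim}

\begin{proof}
Let $w:=u_r^-$ and $E_U:=\{u_j^-u_j : 0\le j\le r\}$.
Delete $E_U$ from $F[X]$, and add the arcs $u_j^-u_{j+1}$ for $j<r$ and the arcs $wa$, $at$, and $tu_0$.
We obtain a cycle factor of $D^*$ with the following properties:
\begin{enumerate}
\item[(p1)] all arcs that it breaks belong to $E_U$, and
\item[(p2)] the vertices $w$, $a$, $t$, and $u_0$ lie on one cycle.
\end{enumerate}
Among all cycle factors of $D^*$ with (p1) and (p2), choose $G$ to break as few arcs as possible, and subject to this, to have as few cycles as possible.
Merging cycles preserves (p2) and breaks no new arc, so $G$ is reduced.
By Claim~\ref{cl:break} and Lemma~\ref{lem:order}, there are a part $B$ of $D^*$ and a $B$-cut $S$ of $G$ that separates the ends of some arc of $F[X]$.

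We have $t\notin S$.
Otherwise, every vertex outside $S$ would be the tail of an arc entering $S$, so its successor in $G$ would lie in $B$, and a whole cycle of $G$ would lie in $B$.
By (p2), it follows that $S\subseteq X$ and $w,u_0\notin S$.

The digraph $F[S]$ consists of cycles and of paths $P_1,\dots,P_k$, where $k\ge 1$.
Let $y_iz_i$ be the arc of $F[X]$ that enters $P_i$, and let $e_i$ be the last vertex of $P_i$.
All arcs of $F[X]$ that enter or leave $S$ are broken by $G$, so they belong to $E_U$.
The only tail of an arc of $E_U$ outside $A$ is $w$, and $w\notin S$.
Hence, $e_i\in A$ for all $i$.

Suppose that $B\ne A$.
Let $y_i^*$ be the successor of $y_i$ in $G$.
Then $y_i^*\in B\setminus S$ by Definition~\ref{def:cut}, so $e_i\to y_i^*$ by Lemma~\ref{lem:basic}(1).
Take the cycles of $G$ outside $S$, insert each path $P_i$ between $y_i$ and $y_i^*$, and add the cycles of $F[S]$.
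As the vertices $y_i$ are distinct, this gives a cycle factor $G'$ of $D^*$.
Two vertices outside $S$ lie on a common cycle of $G'$ if and only if they do so in $G$.
Thus, $G'$ satisfies (p2), and an arc with both ends outside $S$ is broken by $G'$ only if it is broken by $G$.
The arcs of $F[X]$ that leave $S$ are all broken by $G$.
The arcs of $F[X]$ with head in $S$ all belong to $G'$, including the arcs $y_iz_i$, which $G$ breaks.
So $G'$ breaks a proper subset of the arcs broken by $G$, contrary to the choice of $G$.

Therefore $B=A$, which is (b1).
By Lemma~\ref{lem:basic}(1), no $y_i$ lies in $A$.
Hence, $k=1$ and $y_1z_1=wu_r$, and (b2) and (b3) follow.
\end{proof}

The last claim says that membership in an $A$-cut propagates backwards along an alternating sequence.

\begin{claim}
\label{cl:back}
Let $S\subseteq X$ satisfy (b1), and let $(u_0,\dots,u_r)$ be an alternating sequence such that no arc $u_j^-u_j$ with $j<r$ leaves $S$.
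If $u_i^-\in S$ for some $i<r$, then $u_j,u_j^-\in S$ for all $j\le i$.
\end{claim}

\begin{proof}
Let $j\le i$ and $u_j^-\in S$.
Then $u_j\in S$ by the assumption.
If $j>0$, then the arc $u_{j-1}^-u_j$ has its tail in $A$, so it does not enter $S$ by Lemma~\ref{lem:basic}(1).
Hence, $u_{j-1}^-\in S$, and the claim follows by downward induction.
\end{proof}

We now combine the three claims.

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
Suppose that $P$ is a path-cycle factor of $D[X]$ whose paths all start in $Z$, and two of them end outside $A$.
For $u\in X$, let $\sigma(u)$ be the successor of $u^-$ in $P$, if there is one.
The partial map $\sigma$ is injective, so it divides $X$ into cyclic orbits and maximal sequences $u,\sigma(u),\sigma^2(u),\dots$
Each such sequence begins at the first vertex of a path of $P$, and hence in $Z$.
The last terms of these sequences are the vertices $u$ for which $u^-$ ends a path of $P$.
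So two of the sequences contain a term $u$ with $u^-\notin A$.
Stopping them at the first such term gives two vertex-disjoint alternating sequences $U=(u_0,\dots,u_r)$ and $V=(v_0,\dots,v_s)$.

By Claim~\ref{cl:block}, both of them are blocked.
Among all sets that block $U$ or $V$, choose $S_0$ with the fewest vertices of $A$.
By symmetry, we may assume that $S_0$ blocks $U$.
By (b3), the set $S_0$ contains a vertex $u_i^-\in A$ with $i<r$.
By Lemma~\ref{lem:basic}(2) in $D^*$, every set that blocks $V$ contains $u_i^-$ as well.
The only arc of $F[X]$ that leaves such a set has its head in $V$, so Claim~\ref{cl:back} applies to $U$ and shows that
\begin{equation}
\label{eq:contains}
\text{every set that blocks $V$ contains $u_0$ and $u_0^-$.}
\end{equation}

By Claim~\ref{cl:block}, some set $S_1$ with $v_0\notin S_1$ blocks $V$.
We have $u_0^-\in A\cap S_1$ by \eqref{eq:contains}, and $v_0\notin A$.
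So $u_0^-\to v_0$ by Lemma~\ref{lem:basic}(1), and the sequence
\[
W:=(u_0,v_0,v_1,\dots,v_s)
\]
is alternating.
By Claim~\ref{cl:block} again, some set $S_2$ with $u_0\notin S_2$ blocks $W$.
By \eqref{eq:contains}, this set does not block $V$.
Since $W$ and $V$ have the same last term, this is only possible if the arc of $F[X]$ leaving $S_2$ is $u_0^-u_0$.

Let $v_j^-v_j$, where $j<s$, be the arc of $F[X]$ leaving $S_1$, and let $C$ be the cycle of $F$ through $v_s$.
Both $S_1$ and $S_2$ are entered by $F[X]$ only at $v_s$.
Hence, both leaving arcs lie on $C$, and the two sets meet $C$ in the paths $C[v_s,v_j^-]$ and $C[v_s,u_0^-]$, respectively.
The vertex $u_0$ of $C$ belongs to $S_1\setminus S_2$, so the first path is the longer one.
Therefore, $v_j^-\notin S_2$.

On the other hand, $v_s\in S_2$, and the arc $v_{s-1}^-v_s$ has its tail in $A$.
So $v_{s-1}^-\in S_2$ by Lemma~\ref{lem:basic}(1).
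The only arc of $F[X]$ leaving $S_2$ has its head outside $V$, so Claim~\ref{cl:back} applies to $V$ and gives $v_j^-\in S_2$.
This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:convex}}
\label{sec:convex}
We begin with an observation on the profile of an arbitrary digraph $H$.
Deleting an arc of a cycle turns it into a path, and deleting an arc of a path splits it into two paths.
Hence,
\begin{equation}
\label{eq:mono}
c_H(p+1)\le\max\{c_H(p)-1,\,0\}\qquad\text{for } 0\le p<|V(H)|.
\end{equation}
In particular, $c_H$ is nonincreasing, and it is finite on an interval that ends at $|V(H)|$.

Let $D=R[H_1,\dots,H_s]$, and write $n_i:=|V(H_i)|$ and $c_i:=c_{H_i}$.
We build a network with a source, a sink, and two nodes $i'$ and $i''$ for every vertex $i$ of $R$.
The arc $i'i''$ carries a flow $p_i\in\{0,\dots,n_i\}$ at the cost $c_i(p_i)$.
Further, there are arcs from the source to every $i'$, from every $i''$ to the sink, and from $i''$ to $j'$ for every arc $ij$ of $R$.
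These have no cost and no capacity bound.
Let $\varphi(p)$ be the minimum cost of an integral flow of value $p$, where flow around cycles is allowed.

\begin{lem}
\label{lem:flow}
Let $s\ge2$ and $0\le p\le|V(D)|$.
\begin{enumerate}
\item[(1)] If $R$ is acyclic, then $c_D(p)=\varphi(p)$.
\item[(2)] If $R$ is strong and semicomplete, then $c_D(p)=\varphi(p)$ for $p\ge1$, and $c_D(0)=\varphi(0)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove the lower bounds on $c_D(p)$.
Let $F$ be a $p$-path-cycle factor of $D$, and let $p_i$ be the number of paths in its restriction to $H_i$.
The first and last vertices of the paths of $F$ and the arcs of $F$ between different $H_i$ define a flow of value $p$ with $p_i$ units on $i'i''$.
At least $c_i(p_i)$ cycles of $F$ lie inside $H_i$.
So $F$ has at least $\varphi(p)$ cycles, and at least $\varphi(p)+1$ cycles if one of them meets two of the $H_i$.

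It remains to consider the case that $R$ is strong, $p=0$, and every cycle of $F$ lies inside some $H_i$.
Then $F$ has at least $\sum_i c_i(0)$ cycles, and each $c_i(0)$ is finite and positive.
By \eqref{eq:mono}, one unit of flow around a cycle of $R$ costs at most $\sum_i c_i(0)-2$.
So $F$ again has more than $\varphi(0)$ cycles.

For the upper bounds, we may assume that $\varphi(p)$ is finite.
Take an optimal flow, with $p_i$ units on $i'i''$.
Let $E$ be obtained from $R$ by replacing each vertex $i$ with $p_i$ pairwise nonadjacent copies.
Assign the $p_i$ units that enter $i'$ to distinct copies of $i$, and do the same for the units that leave $i''$.
This turns the flow into a $p$-path-cycle factor of $E$.

Any $p$-path-cycle factor of $E$ with $k$ cycles can be \defi{expanded} to one of $D$ with $k+\sum_i c_i(p_i)$ cycles.
To do so, take an optimal $p_i$-path-cycle factor of each $H_i$, substitute its paths for the copies of $i$, and keep its cycles.
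If $R$ is acyclic, then so is $E$, and $k=0$.
If $R$ is semicomplete and $p\ge 1$, then we can achieve $k=0$ by Lemma~\ref{lem:gutin}(1).

Finally, let $R$ be strong and semicomplete, and let $p=0$.
Regard $E$ as a subdigraph of the digraph with $n_i$ copies of each vertex $i$.
By Lemma~\ref{lem:gutin}(2), this larger digraph has a cycle that contains $q_i$ copies of each $i$, where $p_i\le q_i\le n_i$.
Expanding this cycle gives a cycle factor of $D$ with $1+\sum_i c_i(q_i)$ cycles.
By \eqref{eq:mono}, this number is at most $1+\varphi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We use induction on $n$, and there is nothing to prove for $n=1$.
For $n\ge 2$, write $D=R[H_1,\dots,H_s]$ as in Theorem~\ref{thm:BH}.
By induction, every $c_i$ is convex.

Let $\ell_i$ be the least integer with $c_i(\ell_i)<\infty$.
Replace the arc $i'i''$ by one arc that must carry exactly $\ell_i$ units, at the total cost $c_i(\ell_i)$, and by one parallel arc of capacity $1$ and cost $c_i(q)-c_i(q-1)$ for each $\ell_i<q\le n_i$.
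These differences are nondecreasing in $q$, so the cheapest way to send $p_i\ge\ell_i$ units from $i'$ to $i''$ costs $c_i(p_i)$.
Thus, $\varphi(p)$ is the optimum of an ordinary minimum cost flow problem with integral bounds, and this optimum does not change if we allow fractional flows~\cite{AMO}.
Averaging optimal flows of values $p-1$ and $p+1$ shows that $\varphi$ is convex.
By Lemma~\ref{lem:flow}, the profile $c_D$ equals $\varphi$, except that its value at $0$ may be larger by one.
Increasing the value at an endpoint preserves convexity.
\end{proof}

\section{Algorithmization}
\label{sec:algo}
We now turn the two structural results into algorithms.
We make no attempt to optimize their running times.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ have $n$ vertices.
We test by bipartite matching whether $D$ has a cycle factor, and we assume from now on that it does.

\smallskip
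\noindent\textbf{Case 1:} \textit{$D$ is semicomplete multipartite.}
Compute the family $\cX$ from Lemma~\ref{lem:family}.
Form an acyclic digraph on $\cX\cup\{\emptyset,V(D)\}$ with an arc from $X$ to $X'$ whenever $X\subsetneq X'$ and $D[X'\setminus X]$ has a Hamilton cycle.
This takes $\cO(n^{10})$ applications of Theorem~\ref{thm:BGY}.
A path with $m$ arcs from $\emptyset$ to $V(D)$ yields a cycle factor with $m$ cycles.
Conversely, a minimum cycle factor with $m$ cycles is reduced.
By Lemmas~\ref{lem:order} and~\ref{lem:family}, its initial segments form such a path with $m$ arcs.
Hence, a shortest path from $\emptyset$ to $V(D)$ yields a minimum cycle factor.

\smallskip
\noindent\textbf{Case 2:} \textit{$D$ is quasi-transitive.}
Apply Theorem~\ref{thm:BH} recursively until only single vertices remain.
The resulting decomposition tree has fewer than $2n$ nodes.
For each digraph $H$ in this tree, from the leaves upwards, we compute the profile $c_H$ and an optimal $p$-path-cycle factor for every $p$ for which one exists.
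As shown in the proof of Theorem~\ref{thm:convex}, the values $\varphi(p)$ and the corresponding integral flows are obtained from at most $n+1$ minimum cost flow problems of polynomial size, which are solvable in polynomial time~\cite{AMO}.
The proof of Lemma~\ref{lem:flow} converts these flows into optimal factors, using Lemma~\ref{lem:gutin} and the factors stored at the children of $H$.
At the root, the factor for $p=0$ is a minimum cycle factor of $D$.
\end{proof}

\section{Open questions}
Several questions remain.
\begin{enumerate}
\item \textbf{Running time.}
Our algorithm for semicomplete multipartite digraphs solves $\cO(n^{10})$ Hamilton cycle problems.
Can the family in Lemma~\ref{lem:family} be replaced by one of linear size?
\item \textbf{A common generalization.}
Case~2 above applies to every digraph that is given by repeated composition over acyclic and strong semicomplete digraphs.
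Does the problem remain tractable if we also allow compositions over semicomplete multipartite digraphs?
\item \textbf{Strong spanning subdigraphs.}
Bang-Jensen and Yeo~\cite{BY} conjectured that a strong spanning subdigraph with the fewest arcs can be found in polynomial time in semicomplete multipartite digraphs.
Is there an analogue of Lemma~\ref{lem:ends} for this problem?
\item \textbf{Edge-colored complete graphs.}
Directed cycles in multipartite tournaments can be encoded as properly colored cycles in edge-colored complete graphs.
Gutin and Kim~\cite{GK} conjectured that properly colored Hamilton cycles in such graphs can be found in polynomial time for any number of colors.
Does some version of Theorem~\ref{thm:two} hold for properly colored $2$-factors?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMO}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin.
\newblock \emph{Network Flows: Theory, Algorithms, and Applications}.
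\newblock Prentice Hall, 1993.

\bibitem{BG97}
J.~Bang-Jensen and G.~Gutin.
\newblock Vertex heaviest paths and cycles in quasi-transitive digraphs.
\newblock \emph{Discrete Math.}, 163:217--223, 1997.

\bibitem{BG}
J.~Bang-Jensen and G.~Gutin.
\newblock \emph{Digraphs: Theory, Algorithms and Applications}.
\newblock Springer, second edition, 2009.

\bibitem{BGH}
J.~Bang-Jensen, G.~Gutin, and J.~Huang.
\newblock A sufficient condition for a semicomplete multipartite digraph to be Hamiltonian.
\newblock \emph{Discrete Math.}, 161:1--12, 1996.

\bibitem{BGY}
J.~Bang-Jensen, G.~Gutin, and A.~Yeo.
\newblock A polynomial algorithm for the Hamiltonian cycle problem in semicomplete multipartite digraphs.
\newblock \emph{J. Graph Theory}, 29:111--132, 1998.

\bibitem{BH}
J.~Bang-Jensen and J.~Huang.
\newblock Quasi-transitive digraphs.
\newblock \emph{J. Graph Theory}, 20:141--161, 1995.

\bibitem{BN}
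J.~Bang-Jensen and M.~H. Nielsen.
\newblock Minimum cycle factors in quasi-transitive digraphs.
\newblock \emph{Discrete Optim.}, 5:121--137, 2008.

\bibitem{BWY}
J.~Bang-Jensen, Y.~Wang, and A.~Yeo.
\newblock Generalized paths and cycles in semicomplete multipartite digraphs.
\newblock arXiv:2403.07597, 2024.

\bibitem{BY}
J.~Bang-Jensen and A.~Yeo.
\newblock The minimum spanning strong subdigraph problem for extended semicomplete digraphs and semicomplete bipartite digraphs.
\newblock \emph{J. Algorithms}, 41:1--19, 2001.

\bibitem{Camion}
P.~Camion.
\newblock Chemins et circuits hamiltoniens des graphes complets.
\newblock \emph{C. R. Acad. Sci. Paris}, 249:2151--2152, 1959.

\bibitem{Gutin93}
G.~Gutin.
\newblock Finding a longest path in a complete multipartite digraph.
\newblock \emph{SIAM J. Discrete Math.}, 6:270--273, 1993.

\bibitem{Gutin94}
G.~Gutin.
\newblock Polynomial algorithms for finding Hamiltonian paths and cycles in quasi-transitive digraphs.
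\newblock \emph{Australas. J. Combin.}, 10:231--236, 1994.

\bibitem{GK}
G.~Gutin and E.~J. Kim.
\newblock Properly coloured cycles and paths: results and open problems.
\newblock arXiv:0805.3901, 2008.

\bibitem{Yeo}
A.~Yeo.
\newblock One-diregular subgraphs in semicomplete multipartite digraphs.
\newblock \emph{J. Graph Theory}, 24:175--185, 1997.

\end{thebibliography}

\end{document}
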